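\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\newcommand\Fb{{\mathbf F}}
\newcommand\Cpx{{\mathbf C}}
\newcommand\Nats{{\mathbf N}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}

\begin{document}

\title[Popa algebras from matrix approximants]{Popa algebras in free group factors from matrix approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Brown and Dykema that each interpolated free group
factor $L(\Fb_s)$, $1<s<\infty$, contains a finitely generated, weakly dense Popa algebra
relative to which it has Lance's weak expectation property. The algebra is written down inside
the factor, by adding to a set of generators a series built from their own matrix approximants.
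The proof applies to every finitely generated II$_1$--factor that embeds into $R^\omega$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L(\Fb_s)$, $1<s<\infty$, be the interpolated free group factors of Dykema~\cite{Dy} and
R\u adulescu~\cite{Ra}. Brown and Dykema~\cite{BD} proved that $M=L(\Fb_s)$ contains a weakly
dense, unital C$^*$--subalgebra $A$ such that
\begin{enumerate}
\item[(I)] $A$ is finitely generated and is a Popa algebra;
\item[(II)] in every normal, unital representation $M\subseteq B(H)$, there is an idempotent,
unital, completely positive (u.c.p.) map $\Phi:B(H)\to M$ that fixes $A$ pointwise.
\end{enumerate}
Here a unital, simple C$^*$--algebra $A$ is called a \emph{Popa algebra} (after~\cite{Po}) when,
given a finite set $\mathfrak F\subset A$ and $\epsilon>0$, one can find a nonzero finite
dimensional C$^*$--subalgebra $B\subseteq A$ whose unit $e$ satisfies $\|[e,a]\|<\epsilon$ and
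$\operatorname{dist}(eae,B)<\epsilon$ for all $a\in\mathfrak F$. Property~(II) is a form of
Lance's weak expectation property~\cite{La}, relative to $A$.

Our aim is to give a direct proof of this result. It uses only two elementary facts about
$L(\Fb_s)$, and so it yields the following.

\begin{thm*}
Let $M$ be a finitely generated II$_1$--factor that embeds into the ultrapower $R^\omega$ of the
hyperfinite II$_1$--factor; for instance, let $M=L(\Fb_s)$ with $1<s<\infty$. Then $M$ has a
weakly dense, unital C$^*$--subalgebra $A$ satisfying~{\rm(I)} and~{\rm(II)}.
\end{thm*}

The further approximation properties in \cite[Theorem~6.1]{BD} are recovered as well; see
Theorem~\ref{thm:approx}.

Brown had earlier found weakly dense Popa algebras in all McDuff factors (see~\cite{Br06}).
Adapting that construction, the proof in~\cite{BD} forms an inductive limit of full amalgamated
free products and then identifies its weak closure. This requires a residual finite
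dimensionality theorem for those free products, a computation of the factors $R*_BR$, a recursive
choice of parameters converging to $s$, an approximate intertwining, and a relative lifting
theorem for finite dimensional algebras. Later, Brown~\cite{Br04} showed that a separable
II$_1$--factor embeds into $R^\omega$ exactly when it has a weak expectation relative to some
weakly dense subalgebra. His subalgebra is a copy of $C^*(\Fb_\infty)$, so it does not give~(I).

None of the five steps just listed occurs below, because we work inside $M$ throughout. We choose
generators $x$ of $M$ over a hyperfinite subfactor $R$ that are annihilated by a sequence of small
projections $e_j\in R$. We take matrix approximants $\xi_j\in R$ of $x$, and let $A$ be generated
by a UHF algebra dense in $R$ together with
\[
y=x+\sum_j e_j\xi_j .
\]
Since $y-x\in R$, the weak closure of $A$ is visibly $M$. Cutting down by $e_j$ gives finite
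dimensional representations of larger and larger subalgebras of $A$, and these representations
converge to the embedding of $M$ into $R^\omega$. Simplicity, Popa's property and the weak
expectation all follow from this one fact.

Several of the ideas involved are borrowed. Forcing simplicity by placing finite dimensional
representations in small corners is the method of Dadarlat~\cite{Da}, and is also used
in~\cite{Br06} and~\cite{BD}. Keeping generators of $M$ in one corner and finite dimensional
representations in the complementary corner is done in \cite[Proposition~3.1]{Br04}. The passage
from matrix approximations to a weak expectation is the one in \cite[Theorem~2.3]{Br04}, which
builds on work of Connes and Kirchberg. That a weak expectation can be made idempotent is due to
Blackadar~\cite{Bl}; we get this from Ellis' lemma, in the manner of Sinclair~\cite{Si}. The
contribution of this note is the formula for $y$ and the resulting proof.

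In~\S2 we choose the generators and their approximants. In~\S3 we define $A$ and prove~(I).
Property~(II) and the other approximation properties are proved in~\S4.

Traces on II$_1$--factors are denoted by $\tau$, and $\|a\|_2=\tau(a^*a)^{1/2}$. Embeddings of
II$_1$--factors are unital; they preserve the trace and are therefore normal. We fix a free
ultrafilter $\omega$ on $\Nats$ and write $[a_j]\in R^\omega$ for the class of a bounded sequence
in $R$, finitely many terms of which may be left undefined. We identify $R$ with the constant
sequences. Recall that $R^\omega$ is a II$_1$--factor, and that its unitaries, contractions and
self--adjoint contractions lift to sequences of the same kind. Formulas involving $d$--tuples are
to be read entry by entry.

\section{Generators and Their Matrix Approximants}

We begin with two well known lemmas, and include their proofs.

\begin{lem}\label{lem:free}
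For $1<s<\infty$, the factor $L(\Fb_s)$ is finitely generated and embeds into $R^\omega$.
\end{lem}

\begin{proof}
By \cite[Definition~2.1 and Proposition~2.2]{Dy}, $L(\Fb_s)$ is generated by a copy of $R$ and
elements $f_tX_tf_t$, where $(X_t)$ is a semicircular family free from $R$ and the $f_t\in R$ are
any projections with $\sum_t\tau(f_t)^2=s-1$. Finitely many $t$ suffice, and $R$ is finitely
generated.

Since $\Fb_2$ is residually finite, the regular representations of its finite quotients give an
embedding of $L(\Fb_2)$ into $R^\omega$. By \cite[Theorem~2.4]{Dy}, $L(\Fb_s)$ is the
amplification of $L(\Fb_2)$ by $(s-1)^{-1/2}$. Every amplification of $R^\omega$ is isomorphic to
$R^\omega$, because the same is true of $R$.
\end{proof}

\begin{lem}\label{lem:conj}
Let $M$ be a II$_1$--factor that embeds into $R^\omega$, and fix a unital copy of $R$ in $M$.
Then there is an embedding $\theta:M\to R^\omega$ with $\theta(r)=r$ for all $r\in R$.
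\end{lem}

\begin{proof}
Start with any embedding $\theta$. Take contractions $r_1,r_2,\ldots$ generating $R$, any finitely
many of which lie in a unital matrix subalgebra, and write $\theta(r_i)=[r_{i,j}]$ with
$\|r_{i,j}\|\le1$. On the unitary group of $R$ consider the functions
\[
F_j(u)=\sum_{i\ge1}2^{-i}\|ur_{i,j}u^*-r_i\|_2 ,
\]
and pick $u_j$ with $F_j(u_j)<\inf F_j+1/j$. Two unital embeddings of a matrix algebra into a
II$_1$--factor are unitarily conjugate. So for each $m$ there are unitaries $v_j$ such that
$[v_j]$ conjugates $\theta(r_i)$ to $r_i$ for $i\le m$, and then
$\lim_\omega F_j(u_j)\le\lim_\omega F_j(v_j)\le2^{1-m}$. Hence $\lim_\omega F_j(u_j)=0$, and
$\operatorname{Ad}[u_j]\circ\theta$ fixes every $r_i$. Being normal, it fixes $R$.
\end{proof}

From now on, $M$ is a finitely generated II$_1$--factor that embeds into $R^\omega$. Like every
II$_1$--factor, it contains a unital copy of $R$. We fix one, and we fix $\theta$ as in
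Lemma~\ref{lem:conj}.

\begin{prop}\label{prop:data}
There are unital matrix subalgebras $D_1\subseteq D_2\subseteq\cdots$ with weakly dense union in
$R$, nonzero projections $e_j\in D_j'\cap D_{j+1}$, and, for some $d\in\Nats$, tuples $x\in M^d$
and $\xi_j\in D_j^{\,d}$ of self--adjoint contractions, such that
\begin{enumerate}
\item[(a)] $R$ and $x$ generate $M$;
\item[(b)] $e_ix=0$ for all $i$, and $e_i\xi_j=0$ whenever $i<j$;
\item[(c)] $\theta(x)=[\xi_j]$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $R=\overline{\bigotimes}_{n\ge1}M_{3^n}(\Cpx)$. Let $p_n$ be a minimal projection of the
$n$th tensor factor, and let $U_n$ be the product of the factors preceding it. Thus
$p_n\in U_n'\cap U_{n+1}$. The projection $q=1-\bigvee_np_n\in R$ has trace at least
$1-\sum_n3^{-n}=1/2$. Put $v_1=q$, and take $v_2\in R$ with $v_2v_2^*=1-q$ and $v_2^*v_2\le q$.
For every $g\in M$,
\[
g=\sum_{k,l=1}^2v_k(v_k^*gv_l)v_l^*\qquad\text{and}\qquad v_k^*gv_l\in qMq .
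\]
Apply this to a finite generating set of $M$, take real and imaginary parts of the elements
$v_k^*gv_l$, and rescale. The result is a tuple $x=qxq$ of self--adjoint contractions
satisfying~(a).

Write $\theta(x)=[b_j]$, where the $b_j$ are tuples of self--adjoint contractions in $R$. Since
$\theta(q)=q$, we may assume $b_j=qb_jq$. Let $E_n:R\to U_n$ be the trace preserving conditional
expectation, and choose $n(1)<n(2)<\cdots$ so that $\|E_{n(j)}(b_j)-b_j\|_2<1/j$. Set
\[
D_j=U_{n(j)},\qquad e_j=p_{n(j)},\qquad \xi_j=E_{n(j)}(b_j).
\]
Then~(c) holds. Since $e_iq=0$, we have $e_ix=0$ and $e_ib_j=0$ for all $i$ and $j$. If $i<j$,
then $e_i\in D_j$, and so $e_i\xi_j=E_{n(j)}(e_ib_j)=0$. This is~(b).
\end{proof}

\section{The Dense Popa Algebra}

We keep the notation of Proposition~\ref{prop:data}. As $e_j$ commutes with $\xi_j$, the entries
of $e_j\xi_j$ are self--adjoint contractions. By~(b), for $i<j$ we have
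$(e_i\xi_i)(e_j\xi_j)=\xi_i(e_i\xi_j)e_j=0$. Hence the series
\[
w=\sum_{j\ge1}e_j\xi_j
\]
has mutually orthogonal terms, and converges strongly and in $\|\cdot\|_2$ to a self--adjoint
tuple in $R$. Define
\[
y=x+w,\qquad A_j=C^*(D_j,y),\qquad A=\overline{\textstyle\bigcup_jA_j}\subseteq M,
\]
the closure being taken in norm.

\begin{lem}\label{lem:key}
The projection $e_j$ commutes with $A_j$, and there is a unital $*$--homomorphism
$\pi_j:A_j\to D_j$ such that
\begin{equation}\label{eq:cut}
e_ja=e_j\pi_j(a)\qquad(a\in A_j).
\end{equation}
Moreover, for every $m$,
\begin{equation}\label{eq:lift}
\theta(a)=[\pi_j(a)]\qquad(a\in A_m).
\end{equation}
\end{lem}

\begin{proof}
By~(b), $e_j$ annihilates $x$ and all the terms $e_k\xi_k=\xi_ke_k$ with $k>j$. Therefore
\[
e_jy=e_j\eta_j,\qquad\text{where}\quad\eta_j=\xi_j+\sum_{i<j}e_i\xi_i\in D_j^{\,d}.
\]
The tuple $e_j\eta_j$ is self--adjoint, so $e_j$ commutes with $y$, and hence with $A_j$. It
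follows that $a\mapsto e_ja$ is a $*$--homomorphism from $A_j$ onto $e_jD_j$. Since $D_j$ is
simple, multiplication by $e_j$ is an isomorphism $D_j\to e_jD_j$. Thus~\eqref{eq:cut} defines a
unital $*$--homomorphism $\pi_j$, which fixes $D_j$ and sends $y$ to $\eta_j$.

Both sides of~\eqref{eq:lift} are $*$--homomorphisms of $A_m$ that fix $D_m$. They also agree
on $y$: since $\eta_j-\xi_j\to w$ in $\|\cdot\|_2$, (c) gives
\[
[\eta_j]=[\xi_j]+w=\theta(x)+\theta(w)=\theta(y).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:popa}
The algebra $A$ is a finitely generated Popa algebra, and it is weakly dense in $M$.
\end{thm}

\begin{proof}
The weak closure of $A$ contains $R$, hence $w$, hence $x=y-w$. By~(a), it is $M$.

The algebra $A$ is generated by the $d$ entries of $y$ and the UHF algebra
$\overline{\bigcup_jD_j}$. Every UHF algebra is generated by two self--adjoint
elements~\cite{To}, so $A$ is finitely generated.

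Let $I$ be a nonzero closed ideal of $A$. Then $I\cap A_m$ contains an element $a\ne0$ for some
$m$, since otherwise the quotient map $A\to A/I$ would be isometric on every $A_m$, and so on $A$.
As $\theta(a)\ne0$, \eqref{eq:lift} gives $j\ge m$ with $\pi_j(a)\ne0$. Then
$e_ja=e_j\pi_j(a)$ is a nonzero element of $I\cap D_{j+1}$. But $D_{j+1}$ is simple and contains
$1$, so $I=A$. Thus $A$ is simple.

Finally, given a finite set $\mathfrak F\subset A$ and $\epsilon>0$, choose $j$ so that each
$a\in\mathfrak F$ is at distance less than $\epsilon/2$ from $A_j$. Let $B=e_jD_j$, a nonzero
finite dimensional subalgebra of $A$ with unit $e_j$. Since $e_j$ commutes with $A_j$ and
$e_jA_j=B$, we get $\|[e_j,a]\|<\epsilon$ and $\operatorname{dist}(e_jae_j,B)<\epsilon$ for all
$a\in\mathfrak F$.
\end{proof}

This establishes Property~(I).

\section{Approximation Properties and the Weak Expectation}

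The next theorem contains the four assertions of \cite[Theorem~6.1]{BD}, with (2) and~(3) holding
in operator norm. Its part~(4) is Property~(II), so together with Lemma~\ref{lem:free} and
Theorem~\ref{thm:popa} it proves the theorem stated in the introduction.

\begin{thm}\label{thm:approx}
Let $M\subseteq B(H)$ be any normal, unital representation, and let $A$ be as in~\S3.
\begin{enumerate}
\item[(1)] Some state $\varphi$ on $B(H)$ agrees with $\tau$ on $A$ and satisfies
$\varphi(aT)=\varphi(Ta)$ for all $a\in A$ and $T\in B(H)$.
\item[(2)] There are nonzero finite rank projections $P_j\in B(H)$ such that, for all $a\in A$,
\[
\|[P_j,a]\|\to0,\qquad\frac{\|[P_j,a]\|_{HS}}{\|P_j\|_{HS}}\to0,\qquad
\frac{\Tr(aP_j)}{\Tr(P_j)}\to\tau(a),
\]
where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.
\item[(3)] There are u.c.p.\ maps $\phi_j$ from $A$ to matrix algebras such that, for all
$a,b\in A$,
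\[
\|\phi_j(ab)-\phi_j(a)\phi_j(b)\|\to0,\qquad\tr(\phi_j(a))\to\tau(a),
\]
where $\tr$ is the normalized trace.
\item[(4)] There is an idempotent u.c.p.\ map $\Phi:B(H)\to M$ that fixes $A$ pointwise.
\end{enumerate}
\end{thm}

\begin{proof}
The space $e_jH$ is nonzero and invariant under the matrix algebra $D_j$. Choose an irreducible
$D_j$--invariant subspace $K_j\subseteq e_jH$, and let $P_j$ be the projection onto it.
Restriction to $K_j$ identifies $D_j$ with $B(K_j)$, so compression to $K_j$ is a u.c.p.\ map
$\phi_j:B(H)\to D_j$. By~\eqref{eq:cut}, each $a\in A_j$ acts on $e_jH$ as $\pi_j(a)$ does. Hence
$P_j$ commutes with $A_j$, and $\phi_j$ extends $\pi_j$. By~\eqref{eq:lift} and norm continuity,
\begin{equation}\label{eq:phi}
\|[P_j,a]\|\to0\quad\text{and}\quad[\phi_j(a)]=\theta(a)\qquad(a\in A).
\end{equation}

We prove~(4) first. Let $E:R^\omega\to\theta(M)$ be the trace preserving conditional expectation.
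By~\eqref{eq:phi},
\[
T\longmapsto\theta^{-1}\big(E([\phi_j(T)])\big)
\]
is a u.c.p.\ map $B(H)\to M$ that fixes $A$. So the set $\Sigma$ of all such maps is nonempty. It
is a semigroup under composition, it is compact in the topology of pointwise ultraweak
convergence, and $\Psi\mapsto\Psi\circ\Psi'$ is continuous for each $\Psi'\in\Sigma$. Ellis'
lemma~\cite{El} states that a nonempty compact Hausdorff semigroup whose right multiplications
are continuous contains an idempotent. This gives $\Phi$.

For~(1), take $\varphi=\tau\circ\Phi$. As $A$ lies in the multiplicative domain of $\Phi$, we have
$\varphi(aT)=\tau(a\Phi(T))=\tau(\Phi(T)a)=\varphi(Ta)$.

For~(2) and~(3), note that $\Tr(aP_j)/\Tr(P_j)=\tr(\phi_j(a))$, which tends to $\tau(a)$ along
$\omega$ by~\eqref{eq:phi}. Since $A$ is separable, this convergence holds along a single
subsequence for all $a\in A$, and we pass to that subsequence. The remaining assertions follow
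from~\eqref{eq:phi} and the inequalities
\begin{align*}
\|[P_j,a]\|_{HS}&\le\sqrt2\,\|[P_j,a]\|\,\|P_j\|_{HS},\\
\|\phi_j(ab)-\phi_j(a)\phi_j(b)\|&=\|P_ja(1-P_j)bP_j\|\le\|a\|\,\|[P_j,b]\|,
\end{align*}
the first of which holds because $[P_j,a]$ has rank at most $2\Tr(P_j)$.
\end{proof}

We end with three remarks. First, for $M=L(\Fb_s)$ the number of generators can be made explicit.
Replacing $3^n$ by $k^n$ with $k$ large in the proof of Proposition~\ref{prop:data} brings
$\tau(q)$ as close to $1$ as we wish. In the description of $L(\Fb_s)$ used for
Lemma~\ref{lem:free}, we may then take $\lfloor s\rfloor$ projections $f_t\le q$, and let $x$
consist of the rescaled elements $f_tX_tf_t$. So $A$ can be generated by $\lfloor s\rfloor+2$
self--adjoint elements.

Second, let $M$ be any II$_1$--factor with separable predual that embeds into $R^\omega$, such as
$L(\Fb_\infty)$. The proof goes through with a countable tuple $x$, provided $n(j)$ is chosen so
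that the estimate in Proposition~\ref{prop:data} holds for the first $j$ entries. It produces a
separable $A$ with all the properties above, except possibly finite generation. Embeddability
cannot be dropped, since by \cite[Theorem~4.1]{Br04} it follows from~(II).

Third, two recent preprints assert that the interpolated free group factors are all
isomorphic~\cite{OA1} and that every II$_1$--factor with separable predual is singly
generated~\cite{OA2}. We have used neither. Given the latter, the hypothesis of finite generation
in our theorem amounts to separability of the predual.

\end{document}
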